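\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cross}{cr}

\title{On the knot types of long Gaussian nodal lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the knot type of a nodal line of a stationary Gaussian field $F:\R^3\to\R^2$ depends on its size, for a class of fields that contains the Bargmann--Fock model and black-body radiation. We prove the Frisch--Wasserman--Delbr\"uck property for these random knots: all but an exponentially small fraction of the loops of size at least $L$ contain any given knot as a summand, a number of times proportional to their size. We also prove that the density of closed loops of diameter at least $R$ decays only polynomially in $R$. It follows that the limiting distribution on knot types has polynomial tails, and that a complicated knot drawn from it is composite with overwhelming probability. For Kostlan's random curves of degree $d$ in $\mathbb S^3$, with high probability every component of diameter at least $C\log d/\sqrt d$ is knotted. The main tool is a surgery on nodal lines by Cameron--Martin shifts, which applies even to analytic fields.
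\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $F=(f_1,f_2):\R^3\to\R^2$ be a smooth, non-degenerate, stationary Gaussian field. Its zero set $Z(F)$ is a.s.\ a disjoint union of smooth curves, called nodal or vortex lines. We orient them by $\nabla f_1\times\nabla f_2$ and call the closed ones \emph{loops}. The study of their knotting goes back to Berry and Dennis~\cite{B01,BD00}.

Lin~\cite{Lin} extended the theory of Nazarov--Sodin~\cite{NS16} and Sarnak--Wigman~\cite{SW19} to higher codimension. By Theorem~1.3 of~\cite{Lin}, loops have a finite density $\nu_F$ per unit volume, loops of knot type $K$ have a density $\nu_{F,K}$, and $\nu_F=\sum_K\nu_{F,K}$. When $\nu_F>0$, this gives a probability distribution on knots,
\begin{equation}
\mu_F(K)\equiv\nu_{F,K}/\nu_F ,
\end{equation}
and \cite{Lin} asks which knots are typical. In the standard models every $\mu_F(K)$ is positive; see~\cite{Lin}, and~\cite{GW15} for algebraic curves. Positivity is proved by forcing a copy of $K$ inside a fixed ball. This says nothing about large loops, which is where simulations find the knots.

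For random waves, Taylor and Dennis~\cite{TD16} found numerically that long vortex loops are usually knotted, with a complexity that grows with their length. O'Holleran, Dennis and Padgett~\cite{ODP09} found that the probability that a loop is not threaded by another line decays exponentially in its length. Closed loops appear to occur at all scales, with a scale-invariant distribution~\cite{TD14,VV84}.

The first of these observations is the analogue of the Frisch--Wasserman--Delbr\"uck conjecture~\cite{D62,FW61} that long ring polymers are knotted. For lattice polygons the conjecture was proved by Sumners--Whittington~\cite{SW88} and Pippenger~\cite{P89}; the standard proof uses Kesten's pattern theorem~\cite{K63}. It is now known in several other models, see~\cite{EZ17}. In those models the random object is the curve itself, and it can be cut and rearranged. A nodal line is only defined implicitly. In the main examples the field is analytic, so it cannot be changed locally, and a small change can reconnect a long line far away. We know of no earlier theorem on the knotting of long nodal lines. For the lattice analogue, tricolor percolation~\cite{SY14}, knotting has been studied numerically in~\cite{CS19}.

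\subsection{Main Results}

\subsubsection{Stationary Gaussian Fields on $\R^3$}

We take $f_1,f_2$ independent and centered, with the same covariance $\int e^{i\langle x-y,\xi\rangle}\rho(\xi)\,d\xi$.

\begin{definition}\label{D:adm}
The field $F$ is \emph{admissible} if $\rho$ is continuous and radial, and
\begin{equation}
A_0^{-1}\rho_0\le\rho\le A_0\rho_0,\qquad \rho_0=\mathfrak m*e^{-\kappa|\cdot|^2},
\end{equation}
for some $A_0\ge1$, some $\kappa>0$, and some nonzero even positive measure $\mathfrak m$ all of whose moments are finite.
\end{definition}

\begin{example}[Bargmann--Fock model]
The covariance is $e^{-|x-y|^2/2}$. Take $\mathfrak m=\delta_0$ and $\kappa=1/2$.
\end{example}

\begin{example}[Black-body radiation]
Here $\rho(\xi)$ is a multiple of $|\xi|/(e^{|\xi|}-1)$, and the covariance decays like $|x-y|^{-4}$. Since $\log\rho$ is Lipschitz, we can take $\mathfrak m=\rho\,d\xi$ and $\kappa=1$. The same choice works for every rapidly decreasing radial $\rho$ whose logarithm is Lipschitz.
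\end{example}

Let $Q_x\equiv x+[-\frac12,\frac12]^3$ for $x\in\Z^3$. An \emph{arc} is a smoothly embedded compact interval. The \emph{size} $s(\gamma)$ of an arc or loop $\gamma$ is the number of cubes $Q_x$ that it meets. Thus $s(\gamma)$ is the length of $\gamma$ measured at unit resolution, and $\diam\gamma\le\sqrt3\,s(\gamma)$.

A \emph{pattern} $\Pi$ is a compact smooth $1$-submanifold of the closed unit ball which consists of one properly embedded arc and finitely many circles, possibly none. A \emph{copy} of $\Pi$ in $Z(F)$ is a smoothly embedded closed ball $B$ such that an orientation-preserving diffeomorphism from $B$ to the unit ball maps $B\cap Z(F)$ onto $\Pi$. The \emph{core} of the copy is the arc component of $B\cap Z(F)$. An arc or loop $\gamma\subset Z(F)$ \emph{carries} the copy if it contains the core. Let $N_\Pi(\gamma)$ be the largest number of pairwise disjoint copies of diameter at most $1$ that are carried by $\gamma$.

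Two patterns are of special interest. If $\Pi$ is an arc tied in a prime knot $K_0$ and $\gamma$ is a loop, then $N_\Pi(\gamma)\le m_{K_0}(\gamma)$, where $m_{K_0}$ is the multiplicity of the unoriented knot $K_0$ in the prime decomposition. If $\Pi$ is a straight arc with a circle around it, then a loop $\gamma$ is linked with at least $N_\Pi(\gamma)$ other loops.

\begin{theorem}\label{T:pattern}
Let $F$ be admissible and let $\Pi$ be a pattern. There are $a,C>0$ such that for every $L\ge1$ the following holds with probability at least $1-Ce^{-aL}$. Every arc or loop $\gamma\subset Z(F)$ that meets $Q_0$ and has $s(\gamma)\ge L$ satisfies
\begin{equation}
N_\Pi(\gamma)\ge a\,s(\gamma).
\end{equation}
\end{theorem}

In particular, if unbounded nodal lines exist, then a.s.\ each of them carries every pattern with positive frequency.

For a translation-invariant property $\mc A$ of loops in $Z(F)$, let $\nu(\mc A)$ be the density of loops with this property. Precisely, it is the expected number of such loops whose lexicographically first point lies in $Q_0$. Then $\nu$ has total mass $\nu_F$, and $\nu(\text{type }K)=\nu_{F,K}$. We write $\nu(\mc A\mid\mc B)=\nu(\mc A\cap\mc B)/\nu(\mc B)$. To apply Theorem~\ref{T:pattern} to typical large loops, one has to know that large closed loops are not themselves exponentially rare. This is part (1) of the next theorem.

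\begin{theorem}\label{T:loops}
Let $F$ be admissible and let $\Pi$ be a pattern. There are $a,A,C>0$ such that the following hold for all $R,L\ge2$.
\begin{itemize}
\item[(1)] $R^{-A}\le\nu(\diam\ge R)\le CR^{-1}$.
\item[(2)] $\nu(N_\Pi<a\,s\mid s\ge L)\le Ce^{-aL}$.
\item[(3)] $e^{-CL}\le\nu(\text{unknotted}\mid s\ge L)\le Ce^{-aL}$.
\end{itemize}
\end{theorem}

We deduce the following description of $\mu_F$, which involves knot invariants only. Here $\cross$ is the crossing number.

\begin{theorem}\label{T:law}
Let $F$ be admissible and let $K_0$ be a prime knot. There are $a,A,C>0$ such that the following hold for all $t\ge2$.
\begin{itemize}
\item[(1)] $t^{-A}\le\mu_F(m_{K_0}\ge t)\le Ct^{-1}$.
\item[(2)] For every $q>0$, we have $\mu_F(m_{K_0}<at^{1/5}\mid\cross\ge t)\le C(q)\,t^{-q}$.
\end{itemize}
\end{theorem}

By (1), the genus, the bridge number and the crossing number each have an infinite moment under $\mu_F$. By (2), the crossing number has finite moments of all orders on the set of prime knots. So a typical complicated nodal knot is composite, and any given knot divides it many times.

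\subsubsection{Kostlan's Ensemble on the Sphere}

Let $F_d$ be a pair of independent Kostlan polynomials of degree $d$ in four variables, restricted to $\mathbb S^3$. Thus $F_d(x)=\sum_{|J|=d}\binom dJ^{1/2}a_Jx^J$, where the $a_J$ are independent standard Gaussian vectors in $\R^2$. The local limit of $F_d$ at scale $d^{-1/2}$ is the Bargmann--Fock field. The largest components of $Z(F_d)$ are too few to affect the limiting knot distribution, but our method applies to them as well.

\begin{theorem}\label{T:kostlan}
Let $K_0$ be a prime knot. There are $a,C>0$ such that the following hold with probability tending to $1$ as $d\to\infty$.
\begin{itemize}
\item[(1)] Every component $\gamma$ of $Z(F_d)$ with $\diam\gamma\ge C\log d/\sqrt d$ satisfies $m_{K_0}(\gamma)\ge a\sqrt d\,\diam\gamma$.
\item[(2)] If $d$ is odd, some component has at least $a\sqrt d$ summands $K_0$.
\end{itemize}
\end{theorem}

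\begin{remark}
Berry's monochromatic waves are not admissible, and we do not prove these results for them. Their Cameron--Martin space contains no nonzero rapidly decaying function, so our surgery is not available. We do not find the optimal exponent in Theorem~\ref{T:loops}(1), where scale invariance predicts $R^{-3}$. We neither assume nor decide that unbounded nodal lines exist.
\end{remark}

Let us describe the method. We call a point \emph{good} if $F$ is quantitatively transversal near it, with bounds that are allowed to deteriorate at a Gaussian rate with the distance. With high probability, every long curve passes through many good points. At a good point, a Cameron--Martin shift of bounded norm inserts $\Pi$ into a nodal line and changes the rest of $Z(F)$ only by a small isotopy. Rapidly decaying shifts were used as a substitute for finite energy, in a qualitative form, by Severo~\cite{S22}. We need a quantitative form which controls the isotopy type.

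Now consider arcs of diameter $D$ that carry no copy of $\Pi$. By the surgery, the places where such an arc begins just after a copy of $\Pi$ are not much rarer than the good points on such arcs. But each arc has only one beginning and at least about $D/\log D$ good points. Comparing these two facts shows that the arcs have density $o(D^{-3})$, and a renormalization turns this into an exponential bound. For Theorem~\ref{T:loops}(1), we obtain long arcs from a parity argument and close four reflected arcs into a loop by surgeries of logarithmic length.

Section~\ref{S:cubes} contains the Gaussian estimates, and Section~\ref{S:surgery} constructs the surgery. In Section~\ref{S:pattern}, we restate Theorem~\ref{T:pattern} in a stronger form as Theorem~\ref{T:robust} and prove it. Theorems~\ref{T:loops} and~\ref{T:law} are proved in Section~\ref{S:loops}, and Theorem~\ref{T:kostlan} in Section~\ref{S:kostlan}. Two lemmas from differential topology are proved in Appendix~\ref{A:top}, and a decoupling inequality in Appendix~\ref{A:dec}.

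We write $\cP$ and $\cE$ for probability and expectation, $C_R\equiv(-R,R)^3$, and $C_R(x)\equiv x+C_R$. Points of $\Z^3$ are called \emph{sites}, and a \emph{box} is a product of three bounded intervals. We set $\|u\|_{C^1(U)}=\sup_U(|u|+|\nabla u|)$. The letters $c,C$ without subscripts denote positive constants which may depend on $\rho$ and $\Pi$ and may change from line to line.

\section{Gaussian Estimates on Cubes}\label{S:cubes}

From now on $F$ is admissible. The function $\rho_0$ is a Schwartz function, and its Fourier transform $k_0$ is a Gaussian times a function with bounded derivatives of all orders. In particular $F$ is a.s.\ smooth. Since $|\xi-\zeta|^2\le2|\xi|^2+2|\zeta|^2$, we also have
\begin{equation}\label{E:lower}
\rho(\xi)\ge c\,e^{-2\kappa|\xi|^2}.
\end{equation}

For a smooth map $G:\R^3\to\R^2$, define
\begin{equation}
\lambda_G(y)\equiv\min_{|w|=1}|\nabla\langle G,w\rangle(y)|,\qquad \tau_G(y)\equiv\max\{|G(y)|,\lambda_G(y)\}.
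\end{equation}
We call $G$ \emph{regular} if $\tau_G>0$ everywhere. For a site $x$, put
\begin{equation}
Y_x\equiv\|F\|_{C^2(Q_x)}+\sup_{Q_x}1/\tau_F .
\end{equation}
Our first lemma is a many-point version of the quantitative Bulinskaya lemmas of~\cite{Lin,NS16}. It shows in particular that $F$ is a.s.\ regular.

\begin{lemma}\label{L:bul}
There is $b>0$ such that for every finite $S\subset\Z^3$ and all $t_x\ge1$,
\begin{equation}
\cP(Y_x>t_x\text{ for all }x\in S)\le\prod_{x\in S}Ct_x^{-b}.
\end{equation}
\end{lemma}

\begin{proof}
Put $W_x=\|F\|_{C^2(Q_x)}$. Call a site with $Y_x>t_x$ \emph{large} if $W_x>\frac12t_x^{1/16}$, and \emph{degenerate} otherwise. Let $S'\subset S$.

By Sobolev's inequality, $\sum_{S'}W_x^2\le C\|X\|^2$, where $X=(\partial^\alpha F)_{|\alpha|\le4}$ is viewed as a Gaussian vector in $L^2(\bigcup_{S'}Q_x)$. The covariance operator of $X$ has trace at most $C|S'|$ and norm at most $C\sup(1+|\xi|)^8\rho(\xi)<\infty$. Hence $\cE\exp(c\sum_{S'}W_x^2)\le C^{|S'|}$. So all sites of $S'$ are large with probability at most $\prod_{S'}Ct_x^{-1/2}$.

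Suppose that $x$ is degenerate, and write $t=t_x$. Then $\tau_F<2/t$ somewhere in $Q_x$. Fix a $1/t$-net of $Q_x$ with at most $Ct^3$ points. At one of these points, $|\nabla F|\le Ct^{1/16}$ and $\tau_F\le\eta\equiv Ct^{-15/16}$. There $|F|\le\eta$, and one of $\nabla f_1,\nabla f_2$ is within $2\eta$ of the span of the other. So $(F,\nabla F)$ lies in a fixed subset of $\R^8$ of volume at most $Ct^{4/16}\eta^4\le Ct^{-7/2}$.

Choose an integer $\Lambda$ such that for any points $y_x\in Q_x$, with $x$ in one coset of $\Lambda\Z^3$, the covariance matrix of the vectors $(F,\nabla F)(y_x)$ is at least $c\,\mathrm{Id}$. For the spectral density $\rho_0$ this is possible because the diagonal blocks equal a fixed positive definite matrix, while the off-diagonal row sums tend to $0$ as $\Lambda\to\infty$. It then holds for $\rho\ge\rho_0/A_0$. If $S'$ lies in one coset, the joint density of these vectors is therefore at most $C^{|S'|}$. Summing over the net points, all sites of $S'$ are degenerate with probability at most $\prod_{S'}Ct_x^{-1/2}$.

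Finally, fix the set of large sites, in one of $2^{|S|}$ ways, and split the other sites of $S$ into cosets. We get an intersection of $1+\Lambda^3$ events, whose probability is at most the geometric mean of their probabilities. This proves the lemma with $b=1/(2+2\Lambda^3)$.
\end{proof}

We will use a standard Peierls estimate. Call a family of closed cubes in a cubical grid \emph{connected} if its union is connected. At most $e^{5n}$ connected families of $n$ cubes contain a given cube. A union bound over families and their subsets gives the following.

\begin{lemma}\label{L:peierls}
Suppose that the cubes of a grid are marked at random, and that any $k$ given cubes are all marked with probability at most $e^{-20k}$. Then a given cube belongs to a finite connected family of at least $n$ cubes, at least half of which are marked, with probability at most $2e^{-4n}$.
\end{lemma}

Set $\beta\equiv1/(8\kappa)$, and let $M$ be a large constant, to be fixed in Lemma~\ref{L:good}.

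\begin{definition}
A point $z\in\R^3$ is a \emph{good point} if $Y_x\le Me^{\beta|x-z|^2/8}$ for all $x\in\Z^3$. A site $x$ is a \emph{good site} if $Q_x$ contains a good point. A \emph{good path} joining $z$ to $z'$ is a self-avoiding nearest-neighbor path $x_1,\dots,x_k$ of good sites with $z\in Q_{x_1}$ and $z'\in Q_{x_k}$.
\end{definition}

For a good site $x$ we have
\begin{equation}\label{E:good}
\|F\|_{C^2(C_5(x))}\le C,\qquad \tau_F(y)\ge c\,e^{-\beta|y-x|^2/4}\quad\text{for all }y\in\R^3 .
\end{equation}
By the implicit function theorem, the length of $Z(F)\cap C_2(x)$ is then at most $C$.

\begin{lemma}\label{L:good}
There are $M$ and $A_1$ such that for all $R,n\ge1$, with probability at least $1-CR^3e^{-n}$, there is a set $\mc N$ of good points with the following properties.
\begin{itemize}
\item[(a)] Every arc in $\R^3$ that meets $C_R$ and has diameter at least $A_1n$ meets $\mc N$.
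\item[(b)] Any $z,z'\in\mc N\cap C_R$ are joined by a good path with at most $A_1(n+|z-z'|)$ sites.
\end{itemize}
\end{lemma}

\begin{proof}
The complement $\mc U$ of the set of good points is the union of the open balls $B(x,r_x)$, where $r_x^2=8\beta^{-1}\log^+(Y_x/M)$. By Lemma~\ref{L:bul}, for integers $j_x\ge0$,
\begin{equation}\label{E:radii}
\cP(r_x>j_x\text{ for all }x\in S)\le\prod_{x\in S}\eps_Me^{-b'j_x^2},
\end{equation}
where $b'=b\beta/8$ and $\eps_M\to0$ as $M\to\infty$. In particular the family of balls is a.s.\ locally finite. Let $\mc S$ be the union of the spheres $\partial B(x,r_x)$ with $r_x>0$.

\emph{Step 1.} In the grid of side $\Lambda\ge1$, mark the cubes that meet $\mc S$. We claim that Lemma~\ref{L:peierls} applies if first $\Lambda$ and then $M$ are chosen large.

A shell $\{j\le|y-x|\le j+1\}$ meets at most $n_j=C(1+j^2/\Lambda^2)$ cubes, with $C$ absolute. Suppose that $k$ given cubes are marked. Then there is a finite set of pairs $(x,j)$, with distinct sites $x$ and $r_x\in(j,j+1]$, whose shells meet these cubes and for which $\sum n_j\ge k$. For each $j$ there are at most $Ck(\Lambda+j)^3$ possible sites $x$, again with $C$ absolute. By~\eqref{E:radii}, the probability is at most
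\begin{equation*}
e^{-21k}\prod_{(x,j)}\big(1+\eps_Me^{21n_j-b'j^2}\big)\le\exp\Big(-21k+Ck\eps_M\sum_{j\ge0}(\Lambda+j)^3e^{21n_j-b'j^2}\Big).
\end{equation*}
The series converges when $\Lambda$ is large, and the claim follows by taking $M$ large.

We sum Lemma~\ref{L:peierls} over all grid cubes $Q$. With probability at least $1-CR^3e^{-n}$, the following holds for every $Q$:
\begin{equation}\label{E:half}
\begin{gathered}
\text{in every finite connected family of at least }n+\dist(Q,C_R)/(4\Lambda)\\
\text{cubes containing $Q$, fewer than half of the cubes are marked.}
\end{gathered}
\end{equation}
We work on this event.

\emph{Step 2.} By~\eqref{E:half}, a connected subset of $\mc S$ that contains a point $y$ has diameter at most $2\Lambda n+\frac12\dist(y,C_R)$. Let $U$ be a component of $\mc U$. It is a union of balls which are maximal under inclusion, and two maximal balls that intersect have intersecting boundaries. So the boundaries of these balls form a connected subset of $\mc S\cap\overline U$ with the same diameter as $U$. Hence $U$ is bounded, and $\diam U\le4\Lambda n$ whenever the convex hull of $\overline U$ meets $C_R$.

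Let $\hat U$ be the complement of the unbounded component of $\R^3\setminus U$. It is open and connected, and it lies in the convex hull of $\overline U$. Its boundary lies in $\partial U\subset\mc S$, and is connected because $\R^3$ is unicoherent. Any two of the sets $\hat U$ are nested or disjoint. Define
\begin{equation*}
\mc N\equiv\R^3\setminus\bigcup_U\hat U .
\end{equation*}
Only finitely many sets $\hat U$ meet $C_R$, and they have diameter at most $4\Lambda n$. So each point of $C_R\setminus\mc N$ lies in a maximal $\hat U$, and the boundary of a maximal $\hat U$ lies in $\mc N$. This proves (a).

For (b), let $X$ be the union of the segment $[z,z']$ and the boundaries of the maximal sets $\hat U$ that meet it. Then $X$ is connected. All grid cubes that it meets are marked, except for at most $C(1+|z-z'|)$ cubes along the segment. By~\eqref{E:half}, $X$ meets at most $C(n+|z-z'|)$ grid cubes, and hence at most $C(n+|z-z'|)$ unit cubes. The points $z,z'$ lie in one component of $X\cap\mc N$: follow the segment, and on reaching one of these boundaries, move inside it to its last point on the segment. The sites whose cubes meet this component are good and form a nearest-neighbor connected set. This set contains the required path.
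\end{proof}

The last estimate of this section replaces independence. We need it for $F$ and also for a twisted periodic version of $F$. For $T\ge1$, let $F^T=(f_1^T,f_2^T)$ have independent centered stationary Gaussian components, where $f_j^T$ has spectral measure
\begin{equation}\label{E:twist}
\Big(\frac{2\pi}T\Big)^3\sum_{\xi\in\Gamma_j}\rho(\xi)\,\delta_\xi,\qquad\Gamma_j=\frac{2\pi}T\Big(\Z^3+\frac12e_j\Big).
\end{equation}
Then $f_j^T(y+Te_i)=(-1)^{\delta_{ij}}f_j^T(y)$, so $Z(F^T)$ is periodic. The covariances of $F^T$ and their derivatives are Riemann sums for those of $F$. Hence $F^T\to F$ in law in $C^1$ of any closed box, as $T\to\infty$.

Let $E$ be a set of $C^1$ maps and let $B$ be a closed box. We write $E^\eps$ for the open set of $C^1$ maps $G$ such that $\|G-G'\|_{C^1(B)}<\eps$ for some $G'\in E$. The box will always be specified.

\begin{lemma}\label{L:dec}
There is $p\ge1$ such that the following holds for all large $g$, with $\eps=e^{-g}$. Let $B_1,\dots,B_k$ be closed boxes with sides at most $e^g$ and mutual distances greater than $g$. Let $E_1,\dots,E_k$ be measurable sets of maps, and form the neighborhoods of $E_j$ on $B_j$. Then
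\begin{align}
\cP(F\in E_j\text{ for all }j)&\le\prod_j2\big(\cP(F\in E_j^{2\eps})+\eps\big)^{1/p},\label{E:up}\\
\cP(F\in E_j^{2\eps}\text{ for all }j)&\ge\prod_j\big(\tfrac12\cP(F\in E_j)\big)^p-k\eps .\label{E:down}
\end{align}
The same holds for $F^T$, uniformly in $T$, if distances are measured in $\R^3/T\Z^3$.
\end{lemma}

The proof is in Appendix~\ref{A:dec}.

\section{Surgery on Zero Sets}\label{S:surgery}

A \emph{curve} will mean an oriented smooth $1$-manifold without boundary which is a closed subset of $\R^3$. It need not be connected. A \emph{$\delta$-deformation} of a curve is its oriented image under a diffeomorphism of $\R^3$ that is isotopic to the identity and moves every point by at most $\delta$. The next two lemmas are of a standard kind, and we prove them in Appendix~\ref{A:top}.

\begin{lemma}\label{L:iso}
Let $G$ be regular and let $0<\delta\le1/2$. Let $u$ be smooth, with $|u|+|\nabla u|\le\delta\tau_G/2$ at every point. Then $\tau_{G+u}\ge\tau_G/2$, and $Z(G+u)$ is a $\delta$-deformation of $Z(G)$.
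\end{lemma}

\begin{lemma}\label{L:real}
Let $G$ be regular and let $O$ be an open box. Let $\Gamma$ be a curve that agrees with $Z(G)$, including its orientation, outside a compact subset of $O$. Then $\Gamma=Z(G+u)$ as oriented curves, for some $u\in C_c^\infty(O)$ such that $G+u$ is regular.
\end{lemma}

From now on $\delta\equiv1/100$. We will often use Lemma~\ref{L:iso} in the following local form, which is obtained by multiplying $G'-G$ by a cutoff. Let $B'$ be a box containing the $1$-neighborhood of a closed box $B$. If $G'$ is smooth and $\|G'-G\|_{C^1(B')}\le c\inf_{B'}\tau_G$, then near $B$ the set $Z(G')$ agrees with a $\delta$-deformation of $Z(G)$.

Fix a smooth partition of unity $\chi_x=\chi_0(\cdot-x)$, $x\in\Z^3$, with $\chi_0\in C_c^\infty(C_1)$. Let $\mc F$ be a finite set of maps of the form $P(y)e^{-\beta|y|^2}$, where $P:\R^3\to\R^2$ is a polynomial. For a finite $S\subset\Z^3$, let $\mc H(S)$ be the set of all sums $\sum_xh_x(\cdot-x)$ with $h_x\in\mc F$, where $x$ runs over the sites within sup-distance $4$ of $S$. We write $\|\cdot\|_H$ for the Cameron--Martin norm of $F$.

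\begin{lemma}\label{L:approx}
For any $A',\eps>0$, the set $\mc F$ can be chosen so that the following holds for every finite $S$. If $u$ is smooth, supported in $\bigcup_{x\in S}C_4(x)$, and $\|u\|_{C^2}\le A'$, then some $h\in\mc H(S)$ satisfies
\begin{equation}\label{E:approx}
|h-u|(y)+|\nabla(h-u)|(y)\le\eps\max_{x\in S}e^{-\beta|y-x|^2/4}\quad\text{for all }y .
\end{equation}
Moreover, $\|h\|_H^2\le C(A',\eps)\,|S|$ for every $h\in\mc H(S)$.
\end{lemma}

\begin{proof}
Consider the Banach space of $C^1$ maps $v$ such that $e^{\beta|y|^2/2}(|v|+|\nabla v|)$ tends to $0$ at infinity, normed by the supremum of this quantity. We claim that the closure of the maps $Pe^{-\beta|y|^2}$ contains $C_c^\infty$. We may work with scalar functions. If a continuous functional $\Theta$ annihilates all $Pe^{-\beta|y|^2}$, then $\zeta\mapsto\Theta(e^{i\langle\zeta,y\rangle-\beta|y|^2})$ is an entire function whose Taylor coefficients vanish. By Fourier inversion, $\Theta$ annihilates $\phi e^{-\beta|y|^2}$ for every $\phi\in C_c^\infty$. The claim follows from the Hahn--Banach theorem.

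Write $u=\sum\chi_xu$. Only sites within sup-distance $4$ of $S$ contribute. The maps $(\chi_xu)(x+\cdot)$ lie in a fixed $C^2$-bounded subset of $C_c^\infty(C_1)$, which is totally bounded in the above norm. So, given $\eps'>0$, one finite set $\mc F$ approximates all of them to within $\eps'$. The left side of~\eqref{E:approx} is then at most $\eps'\sum_xe^{-\beta|y-x|^2/2}$, summed over the contributing sites. This gives~\eqref{E:approx} when $\eps'$ is small.

By~\eqref{E:lower}, $\|h\|_H^2=C\int|\hat h|^2/\rho\le C\int|\hat h|^2e^{2\kappa|\xi|^2}$. Each $\hat h_x$ is a polynomial times $e^{-2\kappa|\xi|^2}$. When we expand the square, the term indexed by $x,x'$ is the Fourier transform of one of finitely many Schwartz functions, evaluated at $x-x'$. The sum is at most $C(A',\eps)|S|$.
\end{proof}

We use two operations on a curve $Z$. In both, the result is required to be a curve.
\begin{itemize}
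\item To \emph{insert} $\Pi$ at $z\in Z$, choose a smooth ball of diameter at most $\delta$ that meets $Z$ in one unknotted arc containing $z$. Replace its contents so that it becomes a copy of $\Pi$.
\item To \emph{reconnect} $z,z'\in Z$, delete two disjoint subarcs of diameter at most $\delta$ that contain $z$ and $z'$. Add two new arcs, leading from the initial point of each deleted subarc to the terminal point of the other.
\end{itemize}

\begin{theorem}\label{T:surgery}
Given $\Pi$, one can choose a deterministic finite set $\mc F$ such that the following hold, the first two for every regular realization of $F$.
\begin{itemize}
\item[(1)] Let $x$ be a good site and $z\in Z(F)\cap Q_x$. For some $h\in\mc H(\{x\})$, the map $F+h$ is regular, and $Z(F+h)$ is a $\delta$-deformation of a curve obtained from $Z(F)$ by inserting $\Pi$ at $z$.
\item[(2)] Let eight points of $Z(F)$, at mutual distances at least $1$, be grouped into four pairs. Suppose that each pair is joined by a good path, and let $S$ be the union of these paths. For some $h\in\mc H(S)$, the map $F+h$ is regular, and $Z(F+h)$ is a $\delta$-deformation of a curve obtained from $Z(F)$ by reconnecting each pair, with the new arcs in $\bigcup_{x\in S}C_2(x)$.
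\item[(3)] For every finite nonempty deterministic $S$ and every measurable set $E$,
\begin{equation}\label{E:cost}
\cP\big(F+h\in E\text{ for some }h\in\mc H(S)\big)\le C^{|S|}\,\cP(F\in E)^{9/10}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We prove (1) and (2) together, with $S=\{x\}$ in case (1). The difficulty is to get bounds that do not depend on the realization or on $S$. We do this by reducing to finitely many local situations.

\emph{Step 1: discretization.} Let $S^+$ be the set of sites within sup-distance $3$ of $S$. By~\eqref{E:good}, the maps $(\chi_xF)(x+\cdot)$ with $x\in S^+$ lie in a fixed $C^2$-bounded subset of $C_c^\infty(C_1)$. Fix a finite $\eps$-net of this subset in the $C^1$ norm. Let $u_x$ be the translate back to $x$ of a nearest element of the net, and put
\begin{equation*}
F^\flat\equiv F+\sum_{x\in S^+}(u_x-\chi_xF).
\end{equation*}
By~\eqref{E:good}, $\tau_F\ge c$ on the support of the sum. Choose $\eps$ small. Then Lemma~\ref{L:iso} gives $\tau_{F^\flat}\ge\tau_F/2$ and a diffeomorphism $\Phi$, moving points by at most $\delta/3$, with $\Phi(Z(F))=Z(F^\flat)$.

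For $x\in S$ we have $F^\flat=\sum u_{x'}$ on $C_3(x)$. So the restriction of $F^\flat(x+\cdot)$ to $C_3$ belongs to a fixed finite list. For each regular member of the list, fix finitely many subarcs of its zero set, of diameter less than $\delta/3$, whose interiors cover the zeros in $\overline{C_{3/5}}$. For each of the given points $z$, let $x\in S$ be the given site, or the end of the path, with $z\in Q_x$. We \emph{select} one of the corresponding subarcs that contains $\Phi(z)$. It lies in $C_1(x)$.

\emph{Step 2: local modifications.} In case (1), take a thin ball of diameter at most $\delta/3$ around the selected subarc, and replace its contents by $\Pi$. Realize the new curve by Lemma~\ref{L:real} in $C_1(x)$.

In case (2), note that two disjoint subarcs in an open box can always be reconnected inside that box, because a curve does not disconnect the box. We treat the four paths one after another. For a path $x_1,\dots,x_k$ we make five rounds of modifications.
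\begin{itemize}
\item In the first round, add a small circle, disjoint from the current curve, in the interior of each $Q_{x_i}$. Select two disjoint subarcs on each circle.
\item In the next two rounds, first for odd $i$ and then for even $i$, reconnect the second subarc of the $i$-th circle with the first subarc of the $(i+1)$-st circle, in the interior of $Q_{x_i}\cup Q_{x_{i+1}}$. This merges the circles into one loop.
\item In the last two rounds, reconnect the two remaining subarcs of this loop with the subarcs selected in Step~1, inside $C_1(x_1)$ and $C_1(x_k)$ respectively.
\end{itemize}
The net effect is to reconnect the two subarcs from Step~1. Within one round the boxes are disjoint, and in each box we realize the new curve by Lemma~\ref{L:real}.

We make every choice by a fixed rule. The rule depends only on the box, the restriction of the current map to it, and the selected subarcs involved, all up to translation by $\Z^3$. There are at most $20$ rounds. By induction on the round, only finitely many situations occur. Indeed, on each box the current map is $F^\flat$ plus a bounded number of earlier increments, each of which is a lattice translate of a member of a finite list.

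Let $G$ be the final map. On each unit cube where $G$ differs from $F^\flat$, it is a translate of one of finitely many regular maps. Therefore
\begin{equation}\label{E:G}
\|G-F\|_{C^2}\le C,\qquad\tau_G\ge c\min\{1,\tau_F\},
\end{equation}
and $G-F$ is supported in $\bigcup_{x\in S}C_4(x)$. The curve $\Phi^{-1}(Z(G))$ is obtained from $Z(F)$ by the required operations.

\emph{Step 3: approximation.} By~\eqref{E:good} and~\eqref{E:G},
\begin{equation*}
\tau_G(y)\ge c\max_{x\in S}e^{-\beta|y-x|^2/4}\quad\text{for all }y\in\R^3 .
\end{equation*}
Apply Lemma~\ref{L:approx} to $u=G-F$, with a small tolerance. By Lemma~\ref{L:iso}, $F+h$ is regular and $Z(F+h)$ is a $\delta/3$-deformation of $Z(G)$. This proves (1) and (2).

For (3), the Cameron--Martin formula and H\"older's inequality give
\begin{equation*}
\cP(F+h\in E)\le e^{9\|h\|_H^2/2}\,\cP(F\in E)^{9/10}.
\end{equation*}
Now use $\|h\|_H^2\le C|S|$ and $|\mc H(S)|\le C^{|S|}$.
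\end{proof}

\section{Proof of Theorem~\ref{T:pattern}}\label{S:pattern}

We prove a form of Theorem~\ref{T:pattern} which is stable under perturbations. Copies of $\Pi$ in $Z(G)$ are defined for every smooth $G$ in the same way as for $F$.

\begin{theorem}\label{T:robust}
Let $F$ be admissible and let $\Pi$ be a pattern. There are $a,\eps,C>0$ such that, with probability at least $1-Ce^{-aL}$, the following holds simultaneously for all smooth $G$ with $\|G-F\|_{C^1(\R^3)}<\eps$. Every arc or loop $\gamma\subset Z(G)$ that meets $Q_0$ and has $s(\gamma)\ge L$ satisfies $N_\Pi(\gamma)\ge a\,s(\gamma)$.
\end{theorem}

Call an arc \emph{$r$-free} if it carries no copy of $\Pi$ of diameter at most $r$. A $\delta$-deformation, or its inverse, maps $r$-free arcs to $(r-2\delta)$-free arcs. Since a copy can be shrunk slightly, being $r$-free is a closed condition on the pair formed by a regular map and an arc in its zero set. So the events below are measurable. Arcs of $Z(F)$ are always traversed according to their orientation.

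Call a site $x$ an \emph{$(r,D)$-source} if there is an arc $\gamma\subset Z(F)$ with the following properties:
\begin{itemize}
\item[(i)] $\gamma$ begins with the core of a copy of $\Pi$ of diameter at most $r$;
\item[(ii)] every copy of diameter at most $r$ carried by $\gamma$ lies in $C_2(x)$;
\item[(iii)] $\gamma$ ends outside $C_D(x)$.
\end{itemize}
Call $x$ an \emph{$(r,D)$-passage} if $x$ is a good site and some $r$-free arc of $Z(F)$ starts in $Q_x$ and ends outside $C_D(x)$. Define
\begin{equation}
\begin{split}
I_r(D)&\equiv\cP(0\text{ is an }(r,D)\text{-passage}),\\
J_r(D)&\equiv\cP(0\text{ is an }(r,D)\text{-source}).
\end{split}
\end{equation}

\begin{lemma}\label{L:two}
For $r\in[1/2,1]$ and all large $D$,
\begin{align}
I_r(D)&\le C\,J_{r-2\delta}(D-1)^{9/10},\label{E:IJ}\\
J_r(3D)&\le C\,\frac{\log D}D\,I_r(D)+CD^{-10}.\label{E:JI}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $0$ is an $(r,D)$-passage, with arc $\gamma$ starting at $z\in Q_0$. Insert $\Pi$ at $z$ as in Theorem~\ref{T:surgery}(1). Let $\gamma_1$ be the new core followed by the rest of $\gamma$. A copy that is carried by $\gamma_1$ and is disjoint from the insertion ball is also a copy in $Z(F)$ carried by $\gamma$. So every copy of diameter at most $r$ carried by $\gamma_1$ lies within distance $r+\delta$ of $z$. After the $\delta$-deformation, the inserted copy has diameter at most $3\delta$, and the image of $\gamma_1$ shows that $0$ is an $(r-2\delta,D-1)$-source for $F+h$. Now~\eqref{E:IJ} follows from~\eqref{E:cost}.

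For~\eqref{E:JI}, consider the $(r,3D)$-sources $x\in4\Z^3\cap C_D$. Their cubes $C_2(x)$ are disjoint. Choose an arc $\gamma_x$ for each of them, and let $\gamma_x'$ be the part of $\gamma_x$ after its last visit to $\overline{C_2(x)}$. By (ii), $\gamma_x'$ is $r$-free.

The arcs $\gamma_x'$ are pairwise disjoint. Indeed, suppose that $\gamma_x'$ and $\gamma_{x'}'$ share a point. The initial parts of $\gamma_x$ and $\gamma_{x'}$ up to this point are oriented subarcs of $Z(F)$ with the same terminal point, so one contains the other. Then one of $\gamma_x,\gamma_{x'}$ carries the initial copy of the other. By (ii), this copy lies in both $C_2(x)$ and $C_2(x')$, so $x=x'$.

Apply Lemma~\ref{L:good} with $R=4D$ and $n=13\log D$. Its event fails with probability at most $CD^{-10}$, and we now assume that it holds. The arc $\gamma_x'$ crosses $cD/\log D$ cubical shells around $x$, which we can take inside $C_{D-1}(x)$, of width $A_1n$, and at mutual distances at least $2$. By Lemma~\ref{L:good}(a), it has a good point in each shell. So it meets $Q_y$ for at least $cD/\log D$ good sites $y\in C_D(x)$, and each such $y$ is an $(r,D)$-passage in $C_{2D}$.

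A given site $y$ arises from at most $C$ sources. This is because the arcs $\gamma_x'$ are disjoint, each of those involved has length at least $1$ in $C_2(y)$, and the length of $Z(F)\cap C_2(y)$ is at most $C$. Hence
\begin{equation*}
\#\{\text{sources in }4\Z^3\cap C_D\}\le C\,\frac{\log D}D\,\#\{\text{passages in }C_{2D}\}.
\end{equation*}
Taking expectations and using stationarity, we get~\eqref{E:JI}.
\end{proof}

Lemma~\ref{L:two} shows that if $I_r(D)=O(D^{-\theta})$ with $0\le\theta\le9$ and $\frac12\le r\le1-2\delta$, then
\begin{equation*}
I_{r+2\delta}(D)=O(D^{-\theta'}),\qquad\theta'=0.9\,(\theta+0.9).
\end{equation*}
Start from $r=1/2$ and $\theta=0$. Five steps give exponents of at least $0.81$, $1.53$, $2.19$, $2.78$ and $3.31$. Therefore
\begin{equation}\label{E:seed}
I_{3/5}(D)\le CD^{-3.3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:robust}]
Let $\ell$ be a large integer and let $\eps=e^{-\ell}$. Let $E_\ell$ be the set of smooth maps $G$ such that $Z(G)$ contains a $1$-free arc in $\overline{C_{2\ell}}$ with one endpoint in $\overline{C_\ell}$ and the other on $\partial C_{2\ell}$. We form its neighborhoods on $\overline{C_{3\ell}}$. We claim that
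\begin{equation}\label{E:small}
\cP(F\in E_\ell^{3\eps})\to0\quad\text{as }\ell\to\infty .
\end{equation}
By Lemma~\ref{L:bul}, with probability tending to $1$ we have $\tau_F\ge e^{-\ell/2}$ on $C_{3\ell}$. The event of Lemma~\ref{L:good}, with $R=3\ell$ and $n=4\log\ell$, also has probability tending to $1$. Suppose that both hold and that $F\in E_\ell^{3\eps}$. Apply the local form of Lemma~\ref{L:iso} with $B=\overline{C_{2\ell+2}}$. It shows that $Z(F)$ contains a $3/5$-free arc in $C_{2\ell+1}$ whose endpoints are at sup-distance at least $\ell-1$. The initial subarc of diameter $A_1n$ contains a good point. So some site in $C_{3\ell}$ is a $(3/5,\ell/2)$-passage. By~\eqref{E:seed}, this has probability at most $C\ell^{-0.3}$, which proves~\eqref{E:small}.

Consider the grid of cubes $\overline{C_\ell(v)}$, $v\in2\ell\Z^3$. Mark the cube at $v$ if $F(v+\cdot)\in E_\ell^\eps$. Split the centers into the $64$ cosets of $8\ell\Z^3$. Within one coset, the boxes $\overline{C_{3\ell}(v)}$ are at mutual distances at least $2\ell$. By~\eqref{E:up} with $g=\ell$, any $k$ given cubes are all marked with probability at most
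\begin{equation}\label{E:marked}
\Big(2\big(\cP(F\in E_\ell^{3\eps})+\eps\big)^{1/p}\Big)^{k/64}.
\end{equation}
By~\eqref{E:small}, we can fix $\ell$, and with it $\eps$, so that this is at most $e^{-20k}$. By Lemma~\ref{L:peierls}, with probability at least $1-2e^{-cL}$, more than half of the cubes are unmarked in every connected family that contains $\overline{C_\ell}$ and has at least $L/(2\ell+2)^3$ cubes.

Assume this, and let $G$ and $\gamma$ be as in the statement. We may assume that $L$ is so large that $\gamma$ lies in no cube $\overline{C_{2\ell}(v)}$. The grid cubes that meet $\gamma$ form a connected family of $k\ge s(\gamma)/(2\ell+2)^3$ cubes. At least $k/128$ of them are unmarked and have their centers in one coset. For each such center $v$ we have $G(v+\cdot)\notin E_\ell$. On the other hand, $\gamma$ has a subarc in $\overline{C_{2\ell}(v)}$ that joins $\overline{C_\ell(v)}$ to the boundary. This subarc is not $1$-free, so $\gamma$ carries a copy of diameter at most $1$ inside $C_{3\ell}(v)$. These copies are disjoint. Hence $N_\Pi(\gamma)\ge k/128$.
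\end{proof}

\section{Proof of Theorem~\ref{T:loops} and Theorem~\ref{T:law}}\label{S:loops}

We use the following facts from~\cite{Lin}, which are contained in Theorems~2.3 and~4.9 there and in their proofs. The total curvature of $Z(F)\cap C_2$ has finite mean, its length has a finite second moment, and the number of loops in $C_2$ has a finite moment of some order greater than $1$. The hypotheses of those theorems hold because $F$ is smooth and stationary with a positive spectral density. A loop that meets $Q_0$ either lies in $C_2$ or has length at least $1$ in $C_2$. So H\"older's inequality gives
\begin{equation}\label{E:holder}
\nu(\mc A)\le C\,\cP(\text{some loop meeting $Q_0$ has property }\mc A)^{c}.
\end{equation}

To build closed loops we first need long arcs. The next lemma combines a finite-size criterion, as used for tricolor percolation by Sheffield and Yadin~\cite{SY14}, with a parity argument in the spirit of Kozma and Sidoravicius~\cite{KS15}.

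\begin{lemma}\label{L:arc}
There is $c>0$ such that for all large integers $\ell$, with probability at least $c$, the set $Z(F)$ contains an arc that joins $C_{\ell+1}$ to $\partial C_{2\ell-1}$.
\end{lemma}

\begin{proof}
Let $\eps=e^{-\ell}$. Let $E_\ell$ now be the set of smooth maps whose zero set contains an arc joining $\overline{C_\ell}$ to $\partial C_{2\ell}$, with neighborhoods formed on $\overline{C_{3\ell}}$. Suppose that the lemma fails. By Lemmas~\ref{L:bul} and~\ref{L:iso}, $\cP(F\in E_\ell^{3\eps})\to0$ along a sequence of values of $\ell$. Since $F^T\to F$ in law,
\begin{equation*}
\limsup_{T\to\infty}\cP(F^T\in E_\ell^{2\eps})\le\cP(F\in E_\ell^{3\eps}).
\end{equation*}
Fix a large $\ell$ in the sequence, and let $T$ be a large multiple of $8\ell$. For $v\in2\ell\Z^3$, mark $\overline{C_\ell(v)}$ if $F^T(v+\cdot)\in E_\ell$. As in~\eqref{E:marked}, any $k$ cubes that are distinct modulo $T\Z^3$ are all marked with probability at most $e^{-20k}$.

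Every cube that meets an unbounded component of $Z(F^T)$ is marked. Such a component therefore gives a connected family of $k=T/(2\ell)$ marked cubes, and these are distinct modulo $T\Z^3$. Up to periodicity there are at most $k^3e^{5k}$ such families. So the probability that $Z(F^T)$ has an unbounded component tends to $0$ as $T\to\infty$.

However, this probability is $1$. By Bulinskaya's lemma, a.s.\ $0$ is a regular value of $F^T$, and of the restrictions of $F^T$, $f_1^T$ and $f_2^T$ to the plane $\{y_3=0\}$. Consider the $2$-torus obtained from this plane. On it, the curve $\{f_j^T=0\}$ has mod $2$ intersection number $\delta_{ij}$ with the circle in direction $e_i$, because $f_j^T(y+Te_i)=(-1)^{\delta_{ij}}f_j^T(y)$. So the curves $\{f_1^T=0\}$ and $\{f_2^T=0\}$ meet in an odd number of points. Hence some component of $Z(F^T)/T\Z^3$ crosses the $2$-torus an odd number of times. This component is not contractible in $\R^3/T\Z^3$, so it lifts to an unbounded component of $Z(F^T)$. This is a contradiction.
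\end{proof}

\begin{proof}[Proof of (1) in Theorem~\ref{T:loops}]
The upper bound holds because the expected length of $Z(F)$ per unit volume is finite. For the lower bound we assemble a loop from reflected arcs. This idea goes back to Hammersley's work on lattice polygons~\cite{H61}. Let $\ell$ be a large integer, and let $g=\lceil A_2\log\ell\rceil$, where $A_2$ is a large constant.

\emph{Step 1: an arc in a quadrant.} By Lemma~\ref{L:arc} and isotropy, with probability at least $c$ there is an arc of $Z(F)$ in $C_{2\ell}$ on which $y_1$ varies by at least $\ell-2$. Choose points of this arc where $y_1$ is minimal, where $y_1$ is maximal, and where $y_2$ is minimal. The first coordinate of the third point differs by at least $\ell/2-1$ from that of one of the other two. By reflection symmetry, at the cost of a factor $2$ in probability, we may assume that it is the first point. Keep the subarc between these two points.

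There are at most $C\ell^6$ choices for the unit cubes that contain its endpoints. We take the most likely choice and translate. We obtain sites
\begin{equation*}
v=(g+1,v_2,v_3),\qquad w=(w_1,g+1,w_3),\qquad w_1\ge g+\ell/3,
\end{equation*}
such that, with probability at least $c\ell^{-6}$, the set $Z(F)$ contains an arc in
\begin{equation*}
B\equiv[g,6\ell]\times[g,6\ell]\times[-6\ell,6\ell]
\end{equation*}
with endpoints in $Q_v$ and $Q_w$. Replacing $f_2$ by $-f_2$ preserves the law of $F$ and reverses the orientation of $Z(F)$. So we may also prescribe the direction of the arc, at the cost of another factor $2$.

\emph{Step 2: four arcs.} Let $\sigma_i$ be the reflection in the plane $\{y_i=0\}$. Let $E_1,\dots,E_4$ be the sets of regular maps whose zero set contains an oriented arc, respectively,
\begin{align*}
&\text{in }B\text{ from }Q_v\text{ to }Q_w, &&\text{in }\sigma_2B\text{ from }\sigma_2Q_w\text{ to }\sigma_2Q_v,\\
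&\text{in }\sigma_1\sigma_2B\text{ from }\sigma_1\sigma_2Q_v\text{ to }\sigma_1\sigma_2Q_w, &&\text{in }\sigma_1B\text{ from }\sigma_1Q_w\text{ to }\sigma_1Q_v .
\end{align*}
Each $E_j$ has probability at least $c\ell^{-6}$. The end of each arc is within distance $3g$ of the beginning of the next one, in cyclic order. Form the neighborhoods on the four boxes enlarged by $1$, which are at mutual distances at least $2g-2>g$. By~\eqref{E:down}, with $\eps=e^{-g}$,
\begin{equation*}
\cP(F\in E_j^{2\eps}\text{ for }j=1,\dots,4)\ge c\ell^{-24p}-4e^{-g}.
\end{equation*}
By Lemma~\ref{L:bul}, $\tau_F\ge e^{-g/2}$ on $C_{7\ell}$ except with probability $C\ell^3e^{-bg/2}$. The event of Lemma~\ref{L:good}, with $R=7\ell$ and $n=g$, fails with probability at most $C\ell^3e^{-g}$. Fix $A_2$ so large that all these conditions hold together with probability at least $c\ell^{-24p}$. On this event, by the local form of Lemma~\ref{L:iso}, $Z(F)$ contains oriented arcs $\gamma_1,\dots,\gamma_4$ which are within distance $\delta$ of arcs of the four kinds above.

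\emph{Step 3: closing the loop.} The endpoints of each $\gamma_j$ are at distance at least $\ell/4$. By Lemma~\ref{L:good}(a), its initial and terminal subarcs of diameter $A_1g$ contain points $z_j$ and $z_j'$ of $\mc N$, respectively. By Lemma~\ref{L:good}(b), $z_j'$ and $z_{j+1}$ are joined by a good path with at most $Cg$ sites, where indices are taken modulo $4$. Let $S$ be the union of the four paths.

If we reconnect $z_j'$ and $z_{j+1}$ for each $j$, then the middle parts of $\gamma_1,\dots,\gamma_4$ and four of the new arcs form a loop. So by Theorem~\ref{T:surgery}(2), for some $h\in\mc H(S)$, the set $Z(F+h)$ has a loop of diameter at least $\ell/5$ inside $C_{7\ell}$. There are at most $(C\ell^36^{Cg})^4\le\ell^C$ possible sets $S$, and $C^{|S|}\le\ell^C$ for each of them. By~\eqref{E:cost},
\begin{equation*}
c\ell^{-24p}\le\ell^C\,\cP\big(Z(F)\text{ has a loop of diameter at least }\ell/5\text{ in }C_{7\ell}\big)^{9/10}.
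\end{equation*}
The last probability is at most $(14\ell)^3\nu(\diam\ge\ell/5)$. This proves the lower bound for large $R$. By monotonicity it holds for all $R\ge2$ after increasing $A$.
\end{proof}

\begin{proof}[Proof of (2) and (3) in Theorem~\ref{T:loops}]
By Theorem~\ref{T:pattern} and~\eqref{E:holder}, after decreasing $a$,
\begin{equation}\label{E:few}
\nu(s\ge L,\ N_\Pi<a\,s)\le Ce^{-2aL}.
\end{equation}
By part (1), $\nu(s\ge L)\ge\nu(\diam\ge2L)\ge(2L)^{-A}$. This proves (2). Taking $\Pi$ to be an arc tied in a trefoil gives the upper bound in (3).

For the lower bound, we may assume that $L$ is an integer. Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,0]$ and $\phi(1)=1$. The map
\begin{equation*}
G(y)=\big(y_3,\ y_2^2+\phi(-y_1)+\phi(y_1-L)-1\big)
\end{equation*}
is regular, and its zero set is a plane convex curve along which $y_1$ runs from $-1$ to $L+1$. On the box $B'=[-3,L+3]\times[-3,3]^2$ and its $1$-neighborhood, $\tau_G\ge c$ and $\|G\|_{C^2}\le C$, uniformly in $L$. Let $\eps$ be a small constant. Lemma~\ref{L:approx}, applied to $G$ times a cutoff, gives $h$ with $\|h-G\|_{C^1(B')}\le\eps$ and $\|h\|_H^2\le CL$. We have
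\begin{equation*}
\cP(\|F-h\|_{C^1(B')}\le\eps)\ge e^{-\|h\|_H^2/2}\,\cP(\|F\|_{C^1(B')}\le\eps)\ge e^{-CL}.
\end{equation*}
The first inequality is the Cameron--Martin bound for a symmetric set. For the second, cover $B'$ by $CL$ unit cubes and use the Gaussian correlation inequality~\cite{R14}, which says that closed symmetric convex sets are positively correlated. On this event, by Lemma~\ref{L:iso}, $Z(F)$ has an unknotted loop of size at least $L$ in $B'$. Dividing by the volume of $B'$ and by $\nu(s\ge L)\le\nu_F$ finishes the proof.
\end{proof}

\begin{proof}[Proof of (1) in Theorem~\ref{T:law}]
Let $\Pi$ be an arc tied in $K_0$. For large $t$, parts (1) and (2) of Theorem~\ref{T:loops} give
\begin{equation*}
\nu(m_{K_0}\ge t)\ge\tfrac12\nu(s\ge t/a)\ge ct^{-A}.
\end{equation*}
This gives the lower bound after increasing $A$. A knot with $m$ prime factors has bridge number at least $m+1$ by~\cite{S54}. So a loop of this type has total curvature at least $2\pi(m+1)$ by~\cite{M50}. The expected total curvature of $Z(F)$ per unit volume is finite. Hence $m_{K_0}$ has finite mean under $\mu_F$, and the upper bound follows from Markov's inequality.
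\end{proof}

\begin{proof}[Proof of (2) in Theorem~\ref{T:law}]
The genus is additive and is at most the crossing number. So $\mu_F(\cross\ge t)\ge\mu_F(m_{K_0}\ge t)\ge t^{-A}$. In view of~\eqref{E:few}, it remains to prove that for every $q$,
\begin{equation}\label{E:compact}
\nu(\cross\ge t,\ s\le t^{1/5})=O(t^{-q}).
\end{equation}
Put $D=t^{1/5}$ and $d=\lfloor t^{1/4}\rfloor$. A loop of size at most $D$ that meets $Q_0$ lies in $C_D$. By the Jackson theorem on simultaneous approximation~\cite{BBL02}, for each $k$ and large $t$ there is a polynomial map $P$ of degree at most $d$ with
\begin{equation*}
\|P-F\|_{C^1(C_{2D})}\le C(k)\,(D/d)^{k-1}\|F\|_{C^k(C_{3D})}.
\end{equation*}
Fix $q'$. By Lemma~\ref{L:bul}, we can choose $q''$ so that $\tau_F\ge t^{-q''}$ on $C_{2D}$ except with probability $O(t^{-q'})$. Fix $k>20q''+41$. The norm $\|F\|_{C^k(C_{3D})}$ is at most $t$ except with probability $O(t^{-q'})$. When both bounds hold and $t$ is large, Lemma~\ref{L:iso} shows that every loop of $Z(F)$ in $C_D$ is isotopic to a component of $Z(P)$ along which $\nabla P$ has rank $2$.

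By B\'ezout's theorem, such a component lies on an irreducible complex curve of degree at most $d^2$. A generic real projection gives a knot diagram whose crossings are singular points of an irreducible plane curve of degree at most $d^2$. There are at most $d^4/2<t$ such points. So, except with probability $O(t^{-q'})$, no loop in $C_D$ has $\cross\ge t$. Since $q'$ is arbitrary, \eqref{E:compact} follows from~\eqref{E:holder}.
\end{proof}

\begin{remark}
One can also condition on arclength. All jets of $F$ are non-degenerate, so the length of $Z(F)\cap Q_0$ has finite moments of all orders~\cite{AL25}. A loop of length at least $t$ and size at most $t^{1/4}$ has length at least $t^{3/4}$ in some unit cube. By~\eqref{E:holder}, such loops have density $O(t^{-q})$ for every $q$. Together with~\eqref{E:few} and Theorem~\ref{T:loops}(1), this shows that only a fraction $O(t^{-q})$ of the loops of length at least $t$ have $N_\Pi<at^{1/4}$.
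\end{remark}

\section{Proof of Theorem~\ref{T:kostlan}}\label{S:kostlan}

\begin{proof}[Proof of (1) in Theorem~\ref{T:kostlan}]
Near $(1,0,0,0)$ we use the chart that sends $y\in\R^3$ to the unit vector in the direction of $(1,y/\sqrt d)$. In this chart, $Z(F_d)$ is the zero set of
\begin{equation*}
G_d(y)\equiv e^{-|y|^2/2}F_d(1,y/\sqrt d)=e^{-|y|^2/2}\sum_{J\in\mathbb N^3}\theta_{|J|}\,a_J\frac{y^J}{\sqrt{J!}},
\end{equation*}
where $\theta_n^2=\prod_{0\le i<n}(1-i/d)_+$. Replacing every $\theta_n$ by $1$ gives a Bargmann--Fock field $F$ on the same probability space. Since $0\le1-\theta_n\le n^2/d$, the derivatives of $G_d-F$ of order at most $3$ have variance at most $C(1+|y|)^Cd^{-2}$ at $y$.

Let $L=A_3\log d$, where $A_3$ is a large constant. By Sobolev's inequality and Gaussian concentration, $\|G_d-F\|_{C^1(C_{3L})}\le d^{-1/2}$ except with probability $O(d^{-2})$. Let $\chi$ be a cutoff that equals $1$ on $C_{2L+2}$ and is supported in $C_{3L}$. Apply Theorem~\ref{T:robust} to $G=F+\chi(G_d-F)$, with $\Pi$ an arc tied in $K_0$. If $A_3$ is large, then except with probability $O(d^{-2})$, every arc of $Z(G_d)$ in $C_{2L}$ that meets $Q_0$ and has diameter at least $L$ carries $cL$ disjoint copies of $\Pi$ of diameter at most $1$.

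The law of $F_d$ is invariant under $SO(4)$. Take a union bound over charts centered at the $O(d^{3/2})$ points of a $1/(4\sqrt d)$-net of $\mathbb S^3$. On $C_{3L}$, the charts multiply distances by $(1+o(1))/\sqrt d$. So, with probability $1-O(d^{-1/2})$, every arc of $Z(F_d)$ of diameter $\frac32L/\sqrt d$ carries $cL$ disjoint copies of diameter at most $2/\sqrt d$.

Let $\gamma$ be a component of diameter $\Delta\ge10L/\sqrt d$. It contains at least $\Delta\sqrt d/(5L)$ points at mutual distances at least $5L/\sqrt d$. From each of them start a subarc of diameter $\frac32L/\sqrt d$. The copies found on different subarcs are disjoint. Hence $m_{K_0}(\gamma)\ge c\Delta\sqrt d$.
\end{proof}

\begin{proof}[Proof of (2) in Theorem~\ref{T:kostlan}]
Almost surely, $F_d$ defines a smooth complex curve of degree $d^2$ in $\mathbb{CP}^3$. If $d$ is odd, this curve meets a generic real plane in an odd number of real points. So one of its real components is not contractible in $\mathbb{RP}^3$. The preimage of this component in $\mathbb S^3$ is connected and invariant under the antipodal map. It has diameter $\pi$, and part (1) applies to it.
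\end{proof}

\appendix

\section{Deforming and Prescribing Zero Sets}\label{A:top}

\begin{proof}[Proof of Lemma~\ref{L:iso}]
Let $G_t=G+tu$ for $t\in[0,1]$. We have $|\tau_{G_t}-\tau_G|\le|u|+|\nabla u|\le\tau_G/4$. At a zero of $G_t$ we have $|G|\le\tau_G/4$, and therefore $|G|\le\lambda_G/4$. On the open set $O=\{|G|<\lambda_G\}$ we have $\lambda_{G_t}\ge\frac34\tau_G$. Choose a smooth $\chi:\R^3\to[0,1]$ that is supported in $O$ and equals $1$ on the closed set $\{|G|\le\lambda_G/2\}$. Define
\begin{equation*}
V_t\equiv-\chi\,(DG_t)^T\big(DG_t(DG_t)^T\big)^{-1}u ,
\end{equation*}
where $DG_t$ is the $2\times3$ Jacobian matrix. Then $|V_t|\le\frac43|u|/\tau_G\le\delta$. So the flow of $V_t$ exists on $\R^3$ for $t\in[0,1]$ and moves points by at most $\delta$. Moreover,
\begin{equation*}
\partial_tG_t+DG_t\,V_t=(1-\chi)u ,
\end{equation*}
and this vanishes near $Z(G_t)$. Hence the flow maps $Z(G)$ onto $Z(G_t)$. It preserves their orientations by continuity in $t$.
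\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:real}]
Identify $\R^2$ with $\mathbb C$. Choose a smooth closed ball $B\subset O$ that contains the given compact set in its interior, with $\partial B$ transversal to $\Gamma$. The normal bundle of $\Gamma\cap B$ is oriented, hence trivial. Since $GL_2^+(\R)$ is connected, the trivialization given by $G$ near the endpoints extends along the arcs of $\Gamma\cap B$. So on a tubular neighborhood $W$ of $\Gamma\cap B$ there is a complex function $\psi$ which equals $G$ near $\partial B$ and has $\Gamma\cap W$ as its regular oriented zero set.

Use $\psi$ as a transition function between $W$ and the complement of $\Gamma$. This defines a complex line bundle on a slightly larger ball, and the bundle is trivial because the ball is contractible. Thus there is a smooth function $\Psi$ near $B$ that has no zeros outside $\Gamma$, and for which $\Psi/\psi$ extends smoothly and without zeros across $\Gamma$.

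On a thin collar of $\partial B$, the quotient $G/\Psi$ is smooth and has no zeros. The collar is simply connected, so $G=\Psi e^\phi$ there for a smooth $\phi$. Extend $\phi$ from a smaller collar to all of $B$. The map that equals $\Psi e^\phi$ in $B$ and $G$ outside $B$ is regular, and its oriented zero set is $\Gamma$. The construction uses only the restriction of $G$ to $O$.
\end{proof}

\section{The Decoupling Inequalities in Lemma~\ref{L:dec}}\label{A:dec}

We use the following special case of Theorem~1 in~\cite{CDP15}.

\begin{theorem}[Chen--Dafnis--Paouris]\label{T:cdp}
Let $X_1,\dots,X_k$ be centered, jointly Gaussian, finite-dimensional vectors. Let $\Sigma$ be their joint covariance matrix, and let $\Delta$ be its block diagonal part. If $p^{-1}\Delta\le\Sigma\le p\Delta$, then for all Borel sets $U_j$,
\begin{equation}\label{E:cdp}
\prod_j\cP(X_j\in U_j)^p\le\cP(X_j\in U_j\text{ for all }j)\le\prod_j\cP(X_j\in U_j)^{1/p}.
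\end{equation}
\end{theorem}

For an analytic field, no fixed $p$ works for all finite sets of points in separated boxes. We correct this by adding a very small independent field.

\begin{proof}[Proof of Lemma~\ref{L:dec}]
Let $\omega=(1+|\cdot|)^{-12}*|\hat\phi|^2$, where $\phi\ne0$ is real, smooth, and supported in the ball of radius $1/2$. Then $\omega$ is comparable to $(1+|\xi|)^{-12}$, and $\hat\omega$ is supported in the unit ball. Put $\eta=e^{-4g}$.

Let $\chi$ be an even smooth cutoff that is supported in the unit ball and equals $1$ on the ball of radius $1/2$. Let $\rho_g$ be the function whose Fourier transform is $k_0\,\chi(\cdot/g)$. All derivatives of $k_0$ have Gaussian decay. So for large $g$,
\begin{equation*}
|\rho_g-\rho_0|\le Ce^{-cg^2}(1+|\xi|)^{-12}\le\eta^2\omega .
\end{equation*}
Hence $\sigma\equiv\rho_g+2\eta^2\omega$ lies between $\rho_0+\eta^2\omega$ and $\rho_0+3\eta^2\omega$. It is a spectral density whose covariance vanishes at distances greater than $g$. The density $\tilde\rho\equiv\rho+\eta^2\omega$ satisfies
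\begin{equation}\label{E:comp}
(3A_0)^{-1}\sigma\le\tilde\rho\le A_0\sigma .
\end{equation}

Let $N$ be independent of $F$, with two independent components of spectral density $\omega$. The components of $\tilde F=F+\eta N$ have spectral density $\tilde\rho$. Let $X_j$ be the values of $\tilde F$ at finitely many points of $B_j$. Let $\Sigma_\sigma$ be the covariance matrix formed from $\sigma$ at the same points. It is block diagonal. By~\eqref{E:comp}, both $\Sigma$ and $\Delta$ lie between $(3A_0)^{-1}\Sigma_\sigma$ and $A_0\Sigma_\sigma$. So Theorem~\ref{T:cdp} applies with $p=3A_0^2$. Point evaluations generate the Borel sets of $C^1(B_j)$. Therefore, by approximation, \eqref{E:cdp} also holds for $X_j=\tilde F|_{B_j}$.

By Sobolev's inequality, $\cE\|N\|^2_{C^1(B_j)}\le Ce^{3g}$. So $\cP(\eta\|N\|_{C^1(B_j)}\ge\eps)\le Ce^{-3g}\le\eps$. The restrictions of $N$ to the boxes are independent of each other and of $F$. Thus
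\begin{equation*}
2^{-k}\,\cP(F\in E_j\ \forall j)\le\cP(\tilde F\in E_j^\eps\ \forall j)\le\prod_j\big(\cP(F\in E_j^{2\eps})+\eps\big)^{1/p},
\end{equation*}
and
\begin{equation*}
\cP(F\in E_j^{2\eps}\ \forall j)+k\eps\ge\cP(\tilde F\in E_j^\eps\ \forall j)\ge\prod_j\big(\tfrac12\cP(F\in E_j)\big)^p .
\end{equation*}
These are~\eqref{E:up} and~\eqref{E:down}.

For $F^T$, sample all the spectral densities on the lattices $\Gamma_j$ as in~\eqref{E:twist}. The pointwise bounds~\eqref{E:comp} are unchanged, and the moment bound for $N$ is uniform in $T\ge1$. By Poisson summation, the covariances formed from $\sigma$ and $\omega$ are signed sums of the $T\Z^3$-translates of $\hat\sigma$ and $\hat\omega$. So they vanish between points at distance greater than $g$ in $\R^3/T\Z^3$, and the same proof applies.
\end{proof}

\end{document}
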